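\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Vr}{\mathbf{Vr}}
\newcommand{\CoVr}{\mathbf{CoVr}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Every decision tree gives a product of swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inequality of O'Donnell, Saks, Schramm and
Servedio,
\[
\Var[f]\le\sum_{i=1}^n\delta_i\,\Inf_i(f),
\]
in which $\delta_i$ is the chance that a decision tree for the boolean
function $f$ queries coordinate $i$. We prove its general form, for functions
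from a product probability space to a metric space. Take two independent
inputs, and let $\sigma_t$ swap them in the $t$th coordinate that the tree
reads on the first. Each $\sigma_t$ is a measure-preserving involution. Define
the length of such a map to be the mean distance by which it moves the value
of $f$ on the second input. The left side of the inequality is then the length
of $\sigma_1\cdots\sigma_n$, and the right side is the sum of the lengths of
the factors. The proof needs no conditional distributions, no induction over
subtrees and no auxiliary second function.
\end{abstract}

\section{Introduction}

\subsection{Motivation.}

O'Donnell, Saks, Schramm and Servedio~\cite{OSSS} (``OSSS'') showed that a
balanced boolean function with small influences has no cheap decision tree.
Their inequality was first applied to the query complexity of graph
properties. Since the work of Duminil-Copin, Raoufi and Tassion~\cite{DRT} it
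has also been a standard tool for proving that phase transitions are sharp.

The difficulty in proving it is adaptivity. If the tree always read the same
coordinates, we could rerandomize them one after another and add up the
effects. In general, however, the choice of the next coordinate is correlated
with the input, so the effect of rerandomizing it need not be its influence.
Our remedy is to keep two inputs and to \emph{exchange} their entries instead
of overwriting them. The first input chooses the coordinate, and $f$ is
evaluated on the second. An exchange can be undone, and for this reason the
two inputs stay independent throughout.

\subsection{The main theorem for boolean functions.}

Give $\bits^n$ any product measure. For $f:\bits^n\to\bits$ put
$\Inf_i(f)=2\,\Pr[f(x)\ne f(x^{(i)})]$, where $x$ is random and $x^{(i)}$ is
$x$ with its $i$th entry drawn afresh. For a deterministic decision tree
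(DDT) $T$, put $\delta_i(T)=\Pr[T\text{ queries }x_i]$.

\begin{theorem}[{\cite[Theorem 1.1]{OSSS}}]\label{thm:boolean}
If the DDT $T$ computes $f:\bits^n\to\bits$, then
\[
\Var[f]\le\sum_{i=1}^n\delta_i(T)\,\Inf_i(f).
\]
\end{theorem}

Since $\sum_i\delta_i(T)$ is the expected number of queries, we get at once:

\begin{corollary}[\cite{OSSS}]
A DDT computing a function $f$ with $\Var[f]>0$ makes at least
$\Var[f]/\max_i\Inf_i(f)$ queries on average.
\end{corollary}

Theorem~\ref{thm:boolean} is a case of the main theorem of OSSS,
Theorem~\ref{thm:main} below. The whole proof is in
Section~\ref{subsec:proof}, and it relies on no outside result.

\subsubsection{Proofs of the inequality --- comparison with previous work.}

The original proof~\cite{OSSS} joins two inputs by a path of hybrids and
applies the triangle inequality along the path. Its delicate step is to find
the joint law of two consecutive hybrids, conditional on the answers the tree
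has seen so far. This is done by an induction on time. The expositions
in~\cite{DC,Kern} follow the same plan.

A second family of proofs removes the root of the tree and recurses.
Lee~\cite{Lee} and O'Donnell~\cite[Section 8.6]{OD} do this for boolean $f$.
They strengthen the claim to a covariance bound for two functions and
decompose the covariance, which uses the arithmetic of the range. The shortest
earlier argument we know is the query elimination of Jain and
Zhang~\cite{JZ}: guessing the answer to the first query raises the error by at
most one influence. Their theorem is stated with worst-case depth, the largest
influence and $1-\max_z\Pr[f=z]$, so it does not contain
Theorem~\ref{thm:boolean}. Their method can be refined to give the full
inequality. One must then prove a stronger claim, about trees that compute
functions other than $f$, and follow the query probabilities and the output
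distribution through the recursion. The pruning lemma of Blanc, Lange, Qiao
and Tan~\cite{BLQT} gives another route to the bound of Jain and Zhang.

The proof below has no counterpart of either the conditional law or the
recursion. Its one distributional step is to observe that a certain map is an
involution. After that, each side of the inequality is read off from the
definitions.

Several ingredients are borrowed. The values taken by our second input are
exactly the hybrids of OSSS, and the use of the triangle inequality along them
is theirs. Gladkov and Zimin~\cite[Lemma 4.2]{GZ} (see also~\cite{Gladkov})
showed that exchanging two independent percolation configurations on a set
built by a decision tree preserves their joint law. That a product of
measure-preserving maps moves a function by at most the sum of what its
factors do is a standard device, familiar from expansion bounds for Cayley
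graphs~\cite{BS}. The step of Jain and Zhang likewise combines an invariance
with a triangle inequality. What we have not seen elsewhere is the
factorization of the exchange into the involutions $\sigma_t$, and the
resulting reading of the OSSS inequality as subadditivity of length.

\section{The main inequality}

\subsection{Decision trees, variation, influences --- general definitions.}

We work in the setting of~\cite[Section 3.1]{OSSS}. Let $\Omega=(X,\mu)$,
where $X=X_1\times\cdots\times X_n$ is finite and
$\mu=\mu_1\times\cdots\times\mu_n$ is a product probability measure. Let
$(Z,d)$ be a metric space; distinct points may be at distance zero.

A DDT reads coordinates of its input one at a time, never the same one twice.
The answers so far determine whether it stops, what it outputs if it does, and
which coordinate it reads next if it does not. It \emph{computes} $f:X\to Z$
if its output on every $x$ is $f(x)$. From now on $x$ and $y$ are independent
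samples from $\mu$ whenever they appear under $\Pr$ or $\E$. We put
\[
\delta_i(T)=\Pr[T\text{ queries }x_i],\qquad
\Vr[f]=\E\,d\bigl(f(x),f(y)\bigr),\qquad
\Inf_i(f)=\E\,d\bigl(f(y),f(y^{(i)})\bigr),
\]
where $y^{(i)}$ is $y$ with $y_i$ replaced by the independent sample $x_i$.
For $Z=\bits$ and $d(z,z')=|z-z'|$, the \emph{variation} $\Vr[f]$ equals
$4\,\Pr[f=1]\,\Pr[f=-1]=\Var[f]$, and the influences are those of
Theorem~\ref{thm:boolean}.

\subsection{Theorem and proof.}\label{subsec:proof}

\begin{theorem}[{\cite[Theorem 3.1]{OSSS}}]\label{thm:main}
If the DDT $T$ computes $f:\Omega\to(Z,d)$, then
\[
\Vr[f]\le\sum_{i=1}^n\delta_i(T)\,\Inf_i(f).
\]
\end{theorem}

\begin{proof}
Let $i_t(x)$ be the $t$th coordinate that $T$ reads on $x$, if there is one.
A query is chosen before its answer is seen, so
\begin{equation}\label{eq:star}
\text{changing $x$ in coordinate $i_t(x)$ does not change
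$i_1(x),\dots,i_t(x)$.}\tag{$*$}
\end{equation}
Let $\sigma_t$ be the map on pairs $(x,y)$ that swaps the entries of $x$ and
$y$ in coordinate $i_t(x)$, and does nothing if there is no $t$th query.
By~\eqref{eq:star} it is an involution. It also keeps the weight
$\mu(x)\mu(y)$, so it is measure-preserving.

Put $F(x,y)=f(y)$, and define the \emph{length} of a measure-preserving map
$\sigma$ by $\|\sigma\|=\E\,d(F,F\circ\sigma)$. Length is subadditive, since
\[
\|\sigma\tau\|\le\E\,d(F,F\circ\tau)+\E\,d(F\circ\tau,F\circ\sigma\circ\tau)
=\|\tau\|+\|\sigma\|.
\]
Hence
\begin{equation}\label{eq:length}
\|\sigma_1\sigma_2\cdots\sigma_n\|\le
\|\sigma_1\|+\|\sigma_2\|+\cdots+\|\sigma_n\|.
\end{equation}
This is the inequality we want, as we now check.

\emph{The left side.} The product applies $\sigma_n$ first and $\sigma_1$
last. By~\eqref{eq:star}, the swaps made before $\sigma_t$ do not change
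$i_t$, so the product swaps exactly the coordinates that $T$ reads on $x$. The
second input therefore ends at the same leaf as the original $x$. Thus $F$
goes from $f(y)$ to $f(x)$, and the length is $\Vr[f]$.

\emph{The right side.} On the event $i_t(x)=i$, the map $\sigma_t$ turns $y$
into $y^{(i)}$. By~\eqref{eq:star} this event is determined by the coordinates
of $x$ other than $x_i$, so it is independent of $(y,y^{(i)})$. Thus
$\|\sigma_t\|=\sum_i\Pr[i_t(x)=i]\,\Inf_i(f)$, and summing over $t$ gives
$\sum_i\delta_i(T)\,\Inf_i(f)$.
\end{proof}

For an example, let $T$ read $x_1$ and then output $x_2$ if $x_1=1$, or $x_3$
if $x_1=-1$. Here $\sigma_3$ is the identity. Writing $x$ above $y$, we have
\[
\begin{pmatrix}1&a&b\\-1&a'&b'\end{pmatrix}
\xrightarrow{\ \sigma_2\ }
\begin{pmatrix}1&a'&b\\-1&a&b'\end{pmatrix}
\xrightarrow{\ \sigma_1\ }
\begin{pmatrix}-1&a'&b\\1&a&b'\end{pmatrix}.
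\]
The value of $f$ on the lower row has gone from $b'=f(y)$ to $a=f(x)$.

\subsection{Corollaries and two function version.}

The two function version of OSSS is not needed above, but it follows from the
same swaps. Write $(x',y')=\sigma_1\cdots\sigma_n(x,y)$. Then $y'$ has law
$\mu$, and $f(y')=f(x)$ if $T$ computes $f$. We used the hypothesis that $T$
computes $f$ only to evaluate the left side of~\eqref{eq:length}. So for
\emph{every} $g:\Omega\to(Z,d)$, taking $F(x,y)=g(y)$ gives
\begin{equation}\label{eq:g}
\E\,d\bigl(g(y),g(y')\bigr)\le\sum_{i=1}^n\delta_i(T)\,\Inf_i(g).
\end{equation}
Define $\CoVr[f,g]=\E\,d(f(x),g(y))-\E\,d(f(x),g(x))$.

\begin{theorem}[{\cite[Theorem 3.2]{OSSS}}]\label{thm:two}
Let $f,g:\Omega\to(Z,d)$, and let $\mathcal T$ be a probability distribution
on DDTs computing $f$. Write $\delta_i(\mathcal T)$ for the mean of
$\delta_i(T)$. Then
\[
\bigl|\CoVr[f,g]\bigr|\le\sum_{i=1}^n\delta_i(\mathcal T)\,\Inf_i(g).
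\]
\end{theorem}

\begin{proof}
By averaging it suffices to treat one tree. Since $y'$ has law $\mu$ and
$f(y')=f(x)$,
\[
\CoVr[f,g]=\E\bigl[d(f(x),g(y))-d(f(x),g(y'))\bigr].
\]
The integrand is at most $d(g(y),g(y'))$ in absolute value. Now
apply~\eqref{eq:g}.
\end{proof}

In the same way, for $f:\Omega\to[-1,1]$ and $g:\Omega\to\R$ we have
$\Cov[f,g]=\E[f(x)(g(y')-g(y))]$. So~\eqref{eq:g} with $d(z,z')=|z-z'|$ also
bounds $|\Cov[f,g]|$, which is the covariance form of the inequality
in~\cite{OSSS}.

\subsection{When $d$ is not a metric.}

Let $\rho\ge0$ be symmetric on $Z$ and zero on the diagonal, and define
variation, influence and length using $\rho$. Let $\Def_k(\rho)$, assumed
finite, be the least $C\ge1$ such that
$\rho(z_0,z_k)\le C\sum_{t=1}^k\rho(z_{t-1},z_t)$ for all $z_0,\dots,z_k$.

\begin{theorem}[\cite{OSSS}]\label{thm:semi}
If a DDT $T$ of depth at most $k$ computes $f:\Omega\to(Z,\rho)$, then
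\[
\Vr[f]\le\Def_k(\rho)\sum_{i=1}^n\delta_i(T)\,\Inf_i(f).
\]
\end{theorem}

\begin{proof}
The maps $\sigma_t$ with $t>k$ are the identity. Put
$z_t=F\circ\sigma_{t+1}\cdots\sigma_k$ for $0\le t\le k$, so that $z_0=f(x)$
and $z_k=f(y)$. As $\sigma_{t+1}\cdots\sigma_k$ is measure-preserving,
$\E\,\rho(z_{t-1},z_t)=\|\sigma_t\|$. Take expectations in the inequality
defining $\Def_k(\rho)$, and evaluate $\sum_t\|\sigma_t\|$ as before.
\end{proof}

For $\rho_2(z,z')=(z-z')^2/2$ on $\R$ we have $\Vr[f]=\Var[f]$, and
$\Def_k(\rho_2)\le k$ by Cauchy--Schwarz. After averaging over trees, this
gives~\cite[Corollary 3.4]{OSSS}.

Theorem~3.3 in the arXiv version of~\cite{OSSS} asserts the analogous bound
for two functions. That statement fails as printed, which is why
Theorem~\ref{thm:semi} has only one. For one uniform bit with $\rho=\rho_2$,
$f=2x_1$ and $g=x_1$, we get $\CoVr[f,g]=2$, while
$\Def_1(\rho_2)\,\delta_1(T)\,\Inf_1(g)=1$.

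\subsection{Tightness of the inequality}

The only loss in the proof of Theorem~\ref{thm:main} is the triangle
inequality behind~\eqref{eq:length}. Equality therefore holds whenever, for
every starting pair, at most one swap changes the value of $F$. OSSS show that
this is the case for a class of trees that includes the read-once ones. In the
example of Section~\ref{subsec:proof}, under the uniform measure,
$\|\sigma_1\|=\|\sigma_2\|=\frac12$ and $\|\sigma_1\sigma_2\|=1$.

\section{Questions for Future Work}

\begin{itemize}
\item The inequality has been extended to monotonic measures~\cite{DRT} and,
up to constants, to increasing events for random subsets of fixed
size~\cite{BD}. For such measures a swap no longer preserves the weight of a
pair. Is there another family of measure-preserving maps that would shorten
those proofs?
\item OSSS asked whether the factor $k$ in the $\rho_2$ case can be replaced
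by an absolute constant. In our terms, this asks whether~\eqref{eq:length}
holds up to a constant for $\rho_2$-lengths. We have used nothing about the
relations among the $\sigma_t$ in bounding the length of their product. Do
those relations help?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BS} L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs.
\emph{Combin. Probab. Comput.} 1:1--11, 1992.

\bibitem{BD} J.~van den Berg and H.~Don. An OSSS-type inequality for uniformly
drawn subsets of fixed size. arXiv:2210.16100.

\bibitem{BLQT} G.~Blanc, J.~Lange, M.~Qiao and L.-Y.~Tan. Properly learning
decision trees in almost polynomial time. arXiv:2109.00637.

\bibitem{DC} H.~Duminil-Copin. Lectures on the Ising and Potts models on the
hypercubic lattice. arXiv:1707.00520.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase
transition for the random-cluster and Potts models via decision trees.
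\emph{Ann. of Math.} 189:75--99, 2019.

\bibitem{Gladkov} N.~Gladkov. Percolation inequalities and decision trees.
arXiv:2408.08457.

\bibitem{GZ} N.~Gladkov and A.~Zimin. Bond percolation does not simulate site
percolation. Preprint, 2024.

\bibitem{JZ} R.~Jain and S.~Zhang. The influence lower bound via query
elimination. \emph{Theory of Computing} 7:147--153, 2011. arXiv:1102.4699.

\bibitem{Kern} J.~Kern. The OSSS method in percolation theory.
arXiv:2005.02899.

\bibitem{Lee} H.~K.~Lee. Decision trees and influence: an inductive proof of
the OSSS inequality. \emph{Theory of Computing} 6:81--84, 2010.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~A.~Servedio. Every
decision tree has an influential variable. In \emph{Proc. 46th FOCS},
pages 31--39, 2005.

\end{thebibliography}

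\end{document}
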